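# Amenable and boundedly acyclic maps: a direct proof by cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moraschini and Raptis characterized the maps that induce isomorphisms in bounded cohomology in terms of their homotopy fibers. We give a short proof of all three of their main theorems, at full strength, without quoting any result about bounded cohomology. In particular, we prove Gromov's Mapping Theorem, isometrically and with twisted coefficients. The main new step is a one-line recursion that turns a cone operator on the path spaces of a simply connected space into a cone operator on the space itself, one degree higher.

## 1. Introduction

### The theorems

We follow the conventions of [MR]. Let $f\colon X\to Y$ be a map of based path-connected spaces equipped with universal covers, and let $\tilde f\colon\tilde X\to\tilde Y$ be its based lift. Put
$$\Gamma=\pi_1X,\qquad K=\pi_1Y,\qquad H=\ker(f_*\colon\Gamma\to K).$$
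Let $F$ be the homotopy fiber of $f$.

A *dual $G$-module* is the dual $V=W^*$ of a real normed space on which the discrete group $G$ acts by linear isometries. For a $G$-space $A$, let $\mathcal H^q_G(A;V)$ be the cohomology of the complex of bounded $G$-equivariant singular cochains with values in $V$. It carries the seminorm induced by the supremum norm. By definition, $H^q_b(X;V)=\mathcal H^q_\Gamma(\tilde X;V)$. A space is *boundedly $n$-acyclic* if it is path-connected and its real bounded cohomology vanishes in degrees $1\le q\le n$.

**Theorem A.** *If $f_*$ is onto, the following are equivalent.*

1. *The map $f$ is amenable: for every dual $\Gamma$-module $V$, the inflation map $H^q_b(Y;V^H)\to H^q_b(X;V)$ is an isometric isomorphism for all $q$.*
2. *For every dual $\Gamma$-module $V$, this map is an isomorphism for $q=1$.*
3. *The space $F$ is amenable, that is, $F\to *$ is an amenable map.*

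**Theorem B.** *For a surjection of groups $p\colon\Gamma\to K$ with kernel $H$, the following are equivalent.*

1. *For every Banach $\Gamma$-module $V$, the inflation map $H^q_b(K;V^H)\to H^q_b(\Gamma;V)$ is an isometric isomorphism for all $q$.*
2. *For every Banach $\Gamma$-module $V$, this map is an isomorphism for $q=1$.*
3. *$H$ is finite.*

**Theorem C.** *Let $0\le n\le\infty$, and let $\mathcal V$ be a class of dual $K$-modules containing $\ell^\infty(K)$. The following are equivalent.*

1. *For every $V\in\mathcal V$, the map $f^*\colon H^q_b(Y;V)\to H^q_b(X;V)$ is bijective for $q\le n$ and injective for $q=n+1$.*
2. *For every $V\in\mathcal V$, this map is surjective for $0\le q\le n$.*
3. *$F$ is path-connected, and $H^q_b(X;V)=0$ for $1\le q\le n$ and every relatively injective $V\in\mathcal V$.*
4. *$F$ is boundedly $n$-acyclic.*

Here $\Gamma$ acts on $K$-modules through $f_*$. Relative injectivity is recalled in §5. Theorem C of [MR] is the case where $\mathcal V$ consists of the modules $\ell^\infty(S)=\ell^1(S)^*$ for $K$-sets $S$. The case of all dual modules is the later strengthening [MR2].

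### Previous proofs

The proofs of Theorems A and C in [MR] reduce to groups by quoting the Mapping Theorem. That theorem is itself the implication (3)⇒(1) of Theorem A. The group case of Theorem C is then proved with long exact coefficient sequences, dimension shifting along boundedly acyclic resolutions, and the Eckmann–Shapiro lemma. The addendum [MR2] keeps this proof and adds a splitting lemma. The converses in Theorems A and B use the inflation–restriction sequence of [Mo].

The Mapping Theorem is the deepest of these inputs. Gromov's proof [G], worked out in full by Frigerio and Moraschini [FM], uses multicomplexes. Ivanov's proofs use towers of principal bundles built from Dold–Thom or McCord models of Eilenberg–MacLane spaces [I1, I2], or simplicial Postnikov systems [I3]. More recently, Li, Moraschini and Raptis [LMR] constructed a Serre spectral sequence in bounded cohomology. From it they derive a non-isometric Mapping Theorem and partial simplicial versions of Theorems B and C.

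### What is new

The statements above are known. The contribution is a proof that dispenses with all of this machinery, through two simplifications.

- **An induction on the degree replaces the towers and multicomplexes.** The recursion (4) below gives norm-one contractions for every path-connected space with amenable fundamental group. Their existence is Ivanov's theorem, but to my knowledge this proof is new.
- **One explicit comparison gives the hard directions of both A and C.** Proposition 3 is applied directly to covering spaces. There is no reduction to groups, and the isometry in A and the general coefficients in C come from the same formula.

Several ideas are borrowed. Alternating loop spaces and universal covers is Serre's device [S]. Building a chain map from iterated contractions in order to control its norm goes back to Ivanov [I1]. Lemma 2 is a standard duality argument; compare [MM] and [MR2, Lemma 3]. As in [MR], the converses in A and B use Johnson's cocycle [J] and its $\ell^1$ version [F, §§3.4–3.5], and the converse in C uses the module $\ell^\infty(K)$.

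### Background used

We use the Hahn–Banach and open mapping theorems, covering space theory, and the following textbook facts.

- Abelian groups are amenable, and amenability passes to quotients and extensions.
- The realization $|SZ|$ of the singular complex of a space $Z$ is a CW complex, and $|SZ|\to Z$ is a weak equivalence [GJ, Chapter I].
- By the homotopy exact sequence, $F$ is path-connected if and only if $f_*$ is onto. In that case
$$\pi_1F\to H\ \text{ is onto, with abelian kernel.}\tag{1}$$

As in [MR], $F$ is specified up to weak equivalence. We take a CW model, so that it has a universal cover. This choice does not affect bounded cohomology: weak equivalences induce simplicial homotopy equivalences of singular complexes, and prism operators are bounded.

## 2. Chains

For a set $S$, let $M(S)=\ell^\infty(S)^*$, the space of bounded finitely additive signed measures on $S$. We identify points of $S$ with Dirac measures. A *mean* is a positive element of total mass one. Means on subsets of $S$ are regarded as means on $S$.

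A bounded map $\phi$ from $S$ to a dual space $W^*$ extends to $M(S)$ by
$$\phi(\mu)=\int\phi(s)\,d\mu(s),\qquad\text{meaning}\qquad \langle\phi(\mu),w\rangle=\mu\big(s\mapsto\langle\phi(s),w\rangle\big).$$
The extension is linear, weak\*-continuous, and of norm $\sup_s\|\phi(s)\|$. It is the only such extension, because $S$ spans a weak\*-dense subspace. We always extend maps in this way, including maps $S\to M(S')$. Identities between their composites can therefore be checked on points.

For a space $Z$, let $S_q(Z)$ be the set of singular $q$-simplices. Write $d_i$ for the face maps and $\sigma_0$ for the initial vertex of $\sigma$. Put $S_{-1}(Z)=\{\emptyset\}$, with $d_0z=\emptyset$ for each point $z$. The spaces $M_q(Z)=M(S_q(Z))$ form an augmented chain complex, with $\partial=\sum(-1)^id_i$ and $\partial\emptyset=0$. The coboundary of a cochain $\phi$ is $\phi\partial$.

An *$n$-contraction* of $Z$ is a family of bounded maps $c\colon S_q(Z)\to M_{q+1}(Z)$, for $-1\le q\le n$, such that $\partial c+c\partial=1$ in these degrees. If one exists, every bounded cocycle $\phi$ of degree at most $n$ with values in a dual space has the bounded primitive $\phi c$.

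## 3. Cones

An *$n$-cone* on $Z$ with apex $x$ assigns to each $\sigma\in S_q(Z)$, for $-1\le q\le n$, a mean $c(\sigma)$ on the set
$$\{\tau\in S_{q+1}(Z):\ \tau_0=x,\ d_0\tau=\sigma\},$$
in such a way that
$$d_{i+1}c(\sigma)=c(d_i\sigma)\qquad(0\le i\le q).\tag{2}$$
Then $\partial c(\sigma)=\sigma-c(\partial\sigma)$, so an $n$-cone is an $n$-contraction of norm one.

**Lemma 1.** *Every path-connected space $Z$ with amenable fundamental group has an $n$-cone for every integer $n\ge-1$.*

*Proof.* We use induction on $n$, for all such spaces at once. For $n=-1$, let $c(\emptyset)$ be any point. Now let $n\ge0$.

**Step 1: $Z$ is simply connected.** Fix $x\in Z$. For $y\in Z$, let $\Omega_y$ be the space of paths from $x$ to $y$, with the compact-open topology. It is path-connected, and $\pi_1\Omega_y\cong\pi_2Z$ is abelian. By induction it has an $(n-1)$-cone $c_y$.

We need two elementary operations on simplices.

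*Two simplices with a common base give a simplex of paths.* Let $\tau,\sigma\in S_q(Z)$ satisfy $\tau_0=x$, $\sigma_0=y$ and $d_0\tau=d_0\sigma$. Define $\tau\#\sigma\in S_{q-1}(\Omega_y)$ by travelling from $x$ to the base inside $\tau$, and then to $y$ inside $\sigma$. In barycentric coordinates, for $t\in\Delta^{q-1}$ and $0\le s\le1$,
$$(\tau\#\sigma)(t)(\tfrac s2)=\tau(1-s,st),\qquad(\tau\#\sigma)(t)(1-\tfrac s2)=\sigma(1-s,st).$$
For $q=0$, put $x\#y=\emptyset$.

*A simplex of paths sweeps out a simplex.* The simplex $\Delta^{q+1}$ is the suspension of the slice on which the first two coordinates agree, with poles at the vertices $e_0,e_1$. Parametrize this slice by $t\in\Delta^q$, using $t'=(t_0/2,t_0/2,t_1,\dots,t_q)$. Each $\omega\in S_q(\Omega_y)$, with $q\geq 0$, then defines $T\omega\in S_{q+1}(Z)$ by
$$T\omega\big((1-s)e_0+st'\big)=\omega(t)(\tfrac s2),\qquad T\omega\big((1-s)e_1+st'\big)=\omega(t)(1-\tfrac s2).$$

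Setting one coordinate of $t$ to zero in these formulas gives
$$\begin{gathered}
d_{i-1}(\tau\#\sigma)=d_i\tau\#d_i\sigma,\qquad d_{i+1}T\omega=Td_i\omega\qquad(1\le i\le q),\\
d_0\omega=\tau\#\sigma\quad\Longrightarrow\quad d_0T\omega=\sigma\ \text{ and }\ d_1T\omega=\tau.
\end{gathered}\tag{3}$$

Put $c(\emptyset)=x$. For $\sigma\in S_q(Z)$ with $0\le q\le n$, define recursively
$$\boxed{\,c(\sigma)=\int Tc_y(\tau\#\sigma)\,d\mu(\tau),\qquad y=\sigma_0,\quad\mu=c(d_0\sigma).\,}\tag{4}$$
In words: choose a random cone $\tau$ on the face $d_0\sigma$, and then cone off $\tau\#\sigma$ in the path space.

By the second line of (3), the integrand is a mean on simplices that have initial vertex $x$, zeroth face $\sigma$ and first face $\tau$. Hence $c(\sigma)$ is a mean on the required set, and
$$d_1c(\sigma)=\int\tau\,d\mu(\tau)=c(d_0\sigma).$$
For $1\le i\le q$, the face $d_i\sigma$ still has initial vertex $y$. By induction on $q$, we have $d_i\mu=c(d_{i-1}d_0\sigma)=c(d_0d_i\sigma)$. The first line of (3), together with (2) for $c_y$, now gives
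$$d_{i+1}c(\sigma)=\int Tc_y(d_i\tau\#d_i\sigma)\,d\mu(\tau)=\int Tc_y(\rho\#d_i\sigma)\,d(d_i\mu)(\rho)=c(d_i\sigma).$$
This proves (2).

**Step 2: the general case.** Let $E$ be the universal cover of $|SZ|$, and let $\varepsilon\colon E\to Z$ be the natural map. By Step 1, $E$ has an $n$-cone $c_E$. Let $m$ be a right-invariant mean on the deck group $\pi_1Z$.

Each singular simplex $\sigma$ of $Z$ has a characteristic simplex in $|SZ|$, and this assignment commutes with faces. Choose a lift $\tilde\sigma$ of that simplex to $E$, and put
$$c(\sigma)=\int\varepsilon\,c_E(g\tilde\sigma)\,dm(g).$$
By right invariance, this does not depend on the lift. We may therefore compute $c(d_i\sigma)$ using the lift $d_i\tilde\sigma$, which gives (2). So $c$ is an $n$-cone, whose apex is the image of the apex of $c_E$. ∎

For boundedly acyclic spaces, Hahn–Banach supplies a contraction, without the norm-one bound.

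**Lemma 2.** *Let $A$ be boundedly $n$-acyclic, with $0\le n<\infty$.*

*(a) For $0\le q\le n$, every bounded $q$-cocycle with values in a dual space vanishes on every cycle $z\in M_q(A)$.*

*(b) $A$ has an $(n-1)$-contraction.*

*Proof.* (a) Pairing with vectors of the predual reduces the claim to real cocycles. In the augmented complex, these have the form $\beta\partial$ with $\beta$ bounded, and $\beta(\partial z)=0$.

(b) Let $0\le q<n$. The coboundaries in $\ell^\infty(S_{q+1}(A))$ coincide with the cocycles, so they form a closed subspace. For a cycle $z\in M_q(A)$, the functional $\phi\partial\mapsto\phi(z)$ on this subspace is well defined by (a). By the open mapping theorem, its norm is at most $\lambda_q\|z\|$, with $\lambda_q$ independent of $z$. A Hahn–Banach extension is an element $z'\in M_{q+1}(A)$ with $\partial z'=z$ and $\|z'\|\le\lambda_q\|z\|$.

Let $c(\emptyset)$ be a point. Recursively, $z=\sigma-c\partial\sigma$ is a cycle, and we put $c(\sigma)=z'$. ∎

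## 4. The comparison

**Proposition 3.** *Let $u\colon A\to B$ be an equivariant map of $G$-spaces. Suppose that $B$ is simply connected and that its points have amenable stabilizers. For a dual $G$-module $V$, consider*
$$u^*\colon\mathcal H^q_G(B;V)\to\mathcal H^q_G(A;V).$$

*(a) If $A$ is boundedly $n$-acyclic, then $u^*$ is bijective for $q\le n$ and injective for $q=n+1$.*

*(b) If $A$ is simply connected, then $u^*$ is an isometric isomorphism for all $q$.*

*Proof.* It suffices to prove (a) for finite $n$. By Lemmas 2 and 1, $A$ has an $(n-1)$-contraction $c$, and $B$ has an $(n+1)$-contraction $c'$.

**Equivariant families of contractions.** Choose a point $y$ in each orbit of $B$, and a left-invariant mean $m_y$ on its stabilizer $G_y$. For simplices $\tau$ of $A$, put
$$c_y(\tau)=\int_{G_y}g\,c(g^{-1}\tau)\,dm_y(g).$$
This is a $G_y$-equivariant $(n-1)$-contraction of $A$. The rule $c_{gy}=gc_yg^{-1}$ therefore defines a contraction $c_y$ for every $y\in B$, with $\|c_y\|\le\|c\|$ in each degree. Construct contractions $c'_y$ of $B$ from $c'$ in the same way.

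**A homotopy inverse.** Put $a\emptyset=\emptyset$ and $h\emptyset=h'\emptyset=0$. For $\sigma\in S_q(B)$ and $\tau\in S_q(A)$, define recursively
$$\begin{aligned}
a\sigma&=c_{\sigma_0}(a\,d_0\sigma)&&(0\le q\le n),\\
h'\sigma&=c'_{\sigma_0}(\sigma-ua\sigma-h'\partial\sigma)&&(0\le q\le n),\\
h\tau&=c_{u(\tau_0)}(\tau-au\tau-h\partial\tau)&&(0\le q\le n-1).
\end{aligned}$$
These maps are equivariant, and bounded in each degree.

The map $a\colon M_q(B)\to M_q(A)$ commutes with $\partial$. Indeed, by induction,
$$\partial a\sigma=ad_0\sigma-c_{\sigma_0}a\,\partial d_0\sigma=ad_0\sigma+\sum_{i=1}^q(-1)^ic_{\sigma_0}a\,d_0d_i\sigma=a\partial\sigma.$$

If $\partial h+h\partial=1-au$ in degree $q-1$, as is true in degree $-1$, then $\tau-au\tau-h\partial\tau$ has boundary $h\partial\partial\tau=0$. For $q<n$, applying the contraction to this cycle gives the same identity in degree $q$. The argument for $h'$ is identical. In all degrees at most $n$, we obtain
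$$\partial(1-au-h\partial)=0,\qquad \partial h'+h'\partial=1-ua.\tag{5}$$

**Injectivity.** In degree $0$, $u^*$ is the identity of $V^G$. Let $0\le q\le n$. Suppose that $\phi$ is a $(q+1)$-cocycle on $B$ with $\phi u=\psi\partial$, where $\phi$ and $\psi$ are bounded and equivariant.

The bounded cochain $\beta=\phi c'$ need not be equivariant, but it satisfies $\beta\partial=\phi$. Hence $\psi-\beta u$ is a bounded $q$-cocycle on $A$. By Lemma 2(a), it vanishes on the cycles $a\partial\sigma$, for $\sigma\in S_{q+1}(B)$. Using (5),
$$\psi a\partial=\beta ua\partial=\beta(1-\partial h')\partial=\phi-\phi h'\partial.\tag{6}$$
So $\phi$ is the coboundary of the bounded equivariant cochain $\psi a+\phi h'$.

**Surjectivity.** Let $\psi$ be a bounded equivariant $q$-cocycle on $A$, with $q\le n$. By (6) with $\phi=0$, the cochain $\psi a$ is a cocycle. By (5) and Lemma 2(a),
$$\psi-\psi au=(\psi h)\partial.$$
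Thus $u^*[\psi a]=[\psi]$, which completes the proof of (a).

**Isometry.** If $A$ is simply connected, Lemma 1 shows that (a) applies for every $n$, and that we may take $\|c\|=1$. Then $\|a\|\le1$. Neither $u^*$ nor its inverse $[\psi]\mapsto[\psi a]$ increases seminorms. This proves (b). ∎

## 5. Proofs of the theorems

### Proof of Theorem A

We first show that (1) and (2) are each equivalent to the amenability of $H$.

Suppose that $H$ is amenable. Apply Proposition 3(b) to the $\Gamma$-map $\tilde f\colon\tilde X\to\tilde Y$. Every point of $\tilde Y$ has stabilizer $H$. A $\Gamma$-equivariant $V$-valued cochain on $\tilde Y$ is the same thing as a $K$-equivariant $V^H$-valued cochain. So $\tilde f^*$ is the inflation map, and condition (1) holds. Clearly (1) implies (2).

Assume (2), and take
$$V=\{\mu\in M_0(\tilde X):\mu\text{ has mass }0\}=(\ell^\infty(\tilde X)/\mathbb R)^*.$$
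The map $J\colon S_1(\tilde X)\to V$ given by $J(\sigma)=\partial\sigma$ is a bounded equivariant cocycle. Hence $J=\phi\tilde f+b\partial$, for a cocycle $\phi$ on $\tilde Y$ and an equivariant map $b\colon\tilde X\to V$.

Fix $x\in\tilde X$. For $g\in H$, evaluate this identity on a path from $x$ to $gx$. The image of the path in the simply connected space $\tilde Y$ is a loop, hence a boundary, so $\phi$ vanishes on it. We get
$$gx-x=g\,b(x)-b(x).$$
Thus $\xi=x-b(x)\in M_0(\tilde X)$ is $H$-invariant and has mass one. Its normalized total variation $|\xi|/\|\xi\|$ is an $H$-invariant mean on $\tilde X$. Since $H$ acts freely, there is an $H$-equivariant map of sets $\tilde X\to H$. Pushing the mean forward shows that $H$ is amenable.

Finally, apply this equivalence to $F\to *$. It shows that condition (3) holds exactly when $\pi_1F$ is amenable. Since $\pi_1F\to H$ is onto with abelian kernel, this holds exactly when $H$ is amenable. ∎

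### Proof of Theorem C

Recall that a normed $K$-module $V$ is *relatively injective* if it has the following extension property. Let $j\colon E\to E'$ be a bounded $K$-map of normed modules that has a linear left inverse $s$ of norm at most one. Then every bounded $K$-map $\alpha\colon E\to V$ extends along $j$ to a $K$-map of norm at most $\|\alpha\|$. The module $\ell^\infty(K)$ has this property, with extension
$$e\longmapsto\big(k\mapsto\alpha(s(k^{-1}e))(1)\big).$$

Whenever $f_*$ is onto, put $\hat X=\tilde X/H$, a $K$-space with fundamental group $H$. For every dual $K$-module $V$ we then have
$$H^q_b(X;V)=\mathcal H^q_K(\hat X;V),\qquad \mathcal H^q_K(\hat X;\ell^\infty(K))\cong H^q_b(\hat X;\mathbb R)\cong H^q_b(F;\mathbb R).\tag{7}$$
The equality holds because $S_q(\hat X)=S_q(\tilde X)/H$ and $H$ acts trivially on $V$. The next map is evaluation at $1\in K$. It is bijective on cochains, with inverse sending $\psi$ to $\sigma\mapsto(k\mapsto\psi(k^{-1}\sigma))$. For the last map, lift $F\to X$ to $\hat X$. By equation (1), the lift is onto on $\pi_1$ with abelian kernel, so it is amenable by the preceding proof.

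**(4)⇒(1).** Since $F$ is path-connected, $f_*$ is onto. By (7), $\hat X$ is boundedly $n$-acyclic. The group $K$ acts freely on $\tilde Y$, so Proposition 3(a) applies to the $K$-map $\hat X\to\tilde Y$ induced by $\tilde f$.

**(1)⇒(2).** This is immediate.

**(2)⇒(3).** In degree $0$, $f^*$ is the inclusion $V^K\subset V^{f_*\Gamma}$. For $V=\ell^\infty(K)$, surjectivity forces the indicator function of $f_*\Gamma$ to be constant. Thus $f_*$ is onto and $F$ is path-connected.

It now suffices to show that $H^q_b(Y;V)=0$ for $q\ge1$ and relatively injective $V\in\mathcal V$. Let $K$ act on $\ell^\infty(K,V)$ by $(g\theta)(k)=g\,\theta(g^{-1}k)$. The inclusion of $V$ as the constant functions has evaluation at $1$ as a left inverse. It therefore has a bounded equivariant left inverse $r$.

By Lemma 1, a bounded equivariant $q$-cocycle $\phi$ on $\tilde Y$ has a bounded primitive $\beta$. Every $K$-translate of $\beta$ is also a primitive of $\phi$. Hence
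$$\sigma\longmapsto r\big(k\mapsto k\,\beta(k^{-1}\sigma)\big)$$
is a bounded equivariant primitive of $\phi$.

**(3)⇒(4).** Take $V=\ell^\infty(K)$ in (7). ∎

### Proof of Theorem B

Here cochains are bounded equivariant maps $\Gamma^{q+1}\to V$. We evaluate them only on finite linear combinations of tuples, so $V$ need not be a dual space. Write $[g]\in\ell^1(\Gamma)$ for the Dirac mass at $g$.

**(3)⇒(1).** Inflation identifies the cochain complex of $(K;V^H)$ isometrically with the subcomplex $D$ of cochains that depend only on the cosets $g_iH$. Indeed, equivariance and the normality of $H$ force such cochains to take values in $V^H$.

Put $\bar g=|H|^{-1}\sum_{h\in H}[gh]$. Expanding tuples multilinearly, define bounded equivariant maps
$$a(g_0,\dots,g_q)=(\bar g_0,\dots,\bar g_q),\qquad P(g_0,\dots,g_q)=\sum_{i=0}^q(-1)^i(g_0,\dots,g_i,\bar g_i,\dots,\bar g_q).$$
The cochain map $\phi\mapsto\phi a$ is a retraction onto $D$ of norm at most one. It is homotopic to the identity by the usual prism formula $\partial P+P\partial=a-1$. So inflation is an isometric isomorphism.

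**(1)⇒(2).** This is immediate.

**(2)⇒(3).** Let $V\subset\ell^1(\Gamma)$ consist of the elements of sum zero, and let $J(g_0,g_1)=[g_1]-[g_0]$. By (2), we can write $J=p^*\phi+b\partial$, with $\phi$ a cocycle on $K$ and $b\colon\Gamma\to V$ equivariant. The cocycle identity at $(1,1,1)$ gives $\phi(1,1)=0$. Evaluating at $(1,g)$, for $g\in H$, therefore gives
$$[g]-[1]=g\,b(1)-b(1).$$
So $[1]-b(1)$ is an $H$-invariant summable function on $\Gamma$ with sum one. It is constant and nonzero on some coset of $H$, and hence $H$ is finite. ∎
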